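\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\qed}{\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}
\newcommand{\proof}{\par\medbreak\noindent{\it Proof. }}

\newtheorem{lem}{\sc Lemma}
\newtheorem{prop}[lem]{\sc Proposition}
\newtheorem{cor}[lem]{\sc Corollary}
\newtheorem{thm}[lem]{\sc Theorem}

\title{Graded identities of matrix algebras and the optimal length
of a basis for fine gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction.}

A basic problem about a group grading on $M_n(\cc)$ is to find a
basis of its graded identities, that is, a set which generates them
as a graded $T$--ideal. We call the ordinary degree of a polynomial
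its {\it length}. For a graded algebra $A$ we let $\beta(A)$ be the
least $d$ such that the graded identities of length at most $d$ form
a basis. For a finite grading group a finite basis exists by the
theorem of Aljadeff and Kanel-Belov \cite{AK}, but their proof gives
no bound.

By Bahturin and Zaicev \cite{BZ} every grading on $M_n(\cc)$ is built
from an elementary grading and a fine one. For elementary gradings
with commutative identity component, bases were found by Vasilovsky
\cite{V} and by Bahturin and Drensky \cite{BD}. Centrone, Diniz and
de Mello \cite{CDM} then obtained the optimal bound
$\beta\leq\max(n,3)$. Our subject is the corresponding question for
fine gradings.

Here a grading is called fine if its components have dimension at
most one. (Such gradings are also called division gradings.) The
support is then a group $G$ of order $n^2$, and the algebra is a
twisted group algebra $\cc^cG$. When $\cc^cG$ is simple one says that
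the cocycle $c$ is nondegenerate and that $G$ is of central type. If
$G$ is abelian, the commutation relations form a basis and
$\beta=2$; see Diniz, Fidelis and Mota \cite{DFM} for related results
over the real numbers. For arbitrary $G$, Aljadeff, Haile and Natapov
\cite{AHN} showed that the identities are spanned by explicit
binomials and that $\beta(\cc^cG)\leq n^2$. To our knowledge no better
general bound, and no lower bound growing with $n$, has been given.

We show that the true exponent of $n$ is one. There is an absolute
constant $C$ such that every fine grading on $M_n(\cc)$, $n\geq 3$,
satisfies
$$\beta\leq n^{1+C/\log\log n}$$
(Theorem~\ref{main.thm}). On the other hand, whenever $n$ is divisible
by $6$ and not by $9$, there is a fine grading on $M_n(\cc)$ with
$$\beta\geq n/2-1$$
(Theorem~\ref{lower.thm}). The upper bound comes with an explicit
basis, namely the binomials of \cite{AHN} up to that length. We do not
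know whether the factor $n^{C/\log\log n}$ can be replaced by a
constant. Our arguments use the binomial form of the identities, and
they do not solve the basis problem for arbitrary gradings, which
includes the problem of the ordinary identities of $M_n(\cc)$.

In section two we express the problem in terms of rearrangements of
words and prove the lower bound. The groups used there have an abelian
subgroup of index three.

In section three we bound $\beta(\cc^cG)$ for every finite solvable
group $G$, in terms of a normal series whose factors have prime power
order. As in \cite{AHN}, an identity is shortened by making two
variables adjacent in both of its monomials. There this is done by
moving a subword of degree $1\in G$, and a word of length $|G|-1$
need not have one. We instead move many single variables at once, and
use a zero-sum argument to keep the degree of the word unchanged. The
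bound obtained is essentially the product of the exponents of the
factors of the series.

For a general solvable group that product can be as large as $|G|$.
In the last section we show that for a group of central type, which
is solvable by Howlett and Isaacs \cite{HI}, the lower Fitting series
gives a product of at most $|G|^{1/2+o(1)}$. The proof uses Alperin's
weight theorem for solvable groups and the theory of powerful
$p$-groups. The classification of finite simple groups enters only
through \cite{HI}.

\bigskip

\section{Graded Identities.}

Let $G$ be a finite group and let $c$ be a normalized two-cocycle on
$G$ with values in $\cc^\times$. The algebra $\cc^cG$ has a basis
$\{u_g\}_{g\in G}$ with $u_gu_h=c(g,h)u_{gh}$. We work in the free
algebra on countably many variables of each degree $g\in G$, and we
also call the variables {\it letters}. If the letters of a word $w$
have degrees $g_1,\dots,g_k$, in this order, we put
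$\deg w=g_1\cdots g_k$ and define $c(w)\in\cc^\times$ by
$$u_{g_1}\cdots u_{g_k}=c(w)u_{\deg w}.$$
A {\it factor} of a word is a subword made of consecutive letters.

An {\it arrangement} of a finite set of letters is a word containing
each of them exactly once. Two arrangements $w,w'$ of the same set are
{\it congruent} if $\deg w=\deg w'$. In that case
$$B(w,w')=w-\frac{c(w)}{c(w')}\,w'$$
is a graded identity of $\cc^cG$. These are the multilinear
{\it elementary} identities of \cite{AHN}.

Let $T$ be the ideal of all graded identities of $\cc^cG$, and let
$T_d$ be the graded $T$--ideal generated by those of length at most
$d$. By \cite[Proposition 2]{AHN}, every identity is a linear
combination of binomials of no greater length, each obtained from
some $B(w,w')$ by identifying variables. Hence $T_d$ is generated by
the identities $B(w,w')$ of length at most $d$. Up to renaming the
variables there are finitely many of them.

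\begin{lem}
\label{binomial.lem}
Let $w,w',w''$ be congruent arrangements of a set of $k$ letters.

(a) $B(w,w')=B(w,w'')+\frac{c(w)}{c(w'')}B(w'',w')$.

(b) If $w$ and $w'$ have a common factor of length two, then
$B(w,w')\in T_{k-1}$.

(c) The elements of $T_{k-1}$ that are multilinear in these $k$
letters are linear combinations of identities $B(v,v')$ in which $v$
and $v'$ have the same first letter, the same last letter, or a common
factor of length two.
\end{lem}

\proof Part (a) is immediate. For (b), replace the common factor $xy$
by a new letter of the same degree. This divides both $c(w)$ and
$c(w')$ by $c(xy)$, so $B(w,w')$ is a substitution instance of an
elementary identity of length $k-1$.

The space in (c) is spanned by polynomials $uB(v_1,\dots,v_d)u'$,
where $B$ is a multilinear elementary identity of length $d<k$ and
$u,u',v_1,\dots,v_d$ are words of total length $k$. Such a polynomial
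is of the form $B(v,v')$. Since $d<k$, either $u$ is nonempty, or $u'$
is nonempty, or some $v_i$ has length at least two.\qed

We can now produce long identities that do not follow from shorter
ones.

\begin{thm}
\label{lower.thm}
Let $n=6N$, where $N$ is not divisible by $3$. There is a fine grading
on $M_n(\cc)$ for which $\beta\geq n/2-1$.
\end{thm}

\proof Let $\omega$ be a primitive cube root of unity, let $m=2N$, and
let $A$ be the additive group $\zz[\omega]/m\zz[\omega]$. Let
$K=\langle h\rangle\times\langle h'\rangle\cong C_3\times C_3$ act on
$A$, with $h$ acting as multiplication by $\omega$ and $h'$ acting
trivially. Put $G=A\rtimes K$, a group of order $9m^2=n^2$.

We first check that $G$ is of central type. For $a,a'\in A$ let
$b(a,a')\in\zz/m\zz$ be the coefficient of $1$ when $\overline a a'$
is written in the basis $1,\omega$. The form $b$ is bilinear and
$K$--invariant. Moreover $b(a,a')-b(a',a)$ is the determinant of
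$a,a'$ in that basis. Choose a primitive $m$-th root of unity $\zeta$
and a nondegenerate cocycle $\gamma$ on $K$. Then
$$c\bigl((a,s),(a',s')\bigr)=\zeta^{\,b(a,s\cdot a')}\,\gamma(s,s')$$
is a cocycle on $G$ whose restrictions to $A$ and to $K$ are
nondegenerate. The dimension of a simple $\cc^cG$--module is therefore
divisible by $m$ and by $3$, hence by $n$. Thus $\cc^cG\cong M_n(\cc)$.

Say that a letter has type $\varepsilon\in\{0,1,-1\}$ if it is assigned
the degree $(\varepsilon,h)$. Take $k=3N-1$ letters, of which $N$ have
type $1$, $N$ have type $-1$ and $N-1$ have type $0$. For an
arrangement with successive types
$\varepsilon_1,\dots,\varepsilon_k$, let $s_i$ be the sum of the
$\varepsilon_j$ with $j\equiv i\pmod 3$. Then
$$s_0+s_1+s_2=0,\qquad |s_0|\leq N-1,\qquad |s_1|,|s_2|\leq N,$$
and the degree of the arrangement is
$(s_1+s_2\omega+s_0\omega^2,\,h^k)$.

This degree equals $g=(N-N\omega,h^k)$ if and only if
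$$s_1-N\equiv s_2+N\equiv s_0\pmod{2N}.$$
These three integers have sum zero and $3$ is prime to $2N$, so the
condition says that all three are divisible by $2N$. That is, $s_0=0$
and $s_1=-s_2=\pm N$. The arrangements of degree $g$ are therefore
exactly those whose sequence of types is one of
$$\begin{array}{l}
1,-1,0,\ \ 1,-1,0,\ \dots,\ 1,-1,\\[1mm]
-1,1,0,\ \ -1,1,0,\ \dots,\ -1,1.
\end{array}$$
Call them arrangements of the first and of the second kind. Two
arrangements of different kinds have different first letters,
different last letters, and no common factor of length two.

Define a linear functional $\phi$ on the span of all arrangements by
$\phi(v)=c(v)$ if $v$ is of the first kind and $\phi(v)=0$ otherwise.
By Lemma~\ref{binomial.lem}(c), $\phi$ vanishes on the elements of
$T_{k-1}$ in this span. If $w$ is of the first kind and $w'$ of the
second, then $\phi(B(w,w'))=c(w)\neq 0$. Hence $T\neq T_{k-1}$, and
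$\beta\geq k=n/2-1$.\qed

\bigskip

\section{Rearranging a Word.}

For a finite $p$-group $P$ let $\lambda(P)$ be the least $\lambda$
such that the $\lambda$-th power of the augmentation ideal of
$\ff_pP$ is zero. This number is not much larger than the exponent of
$P$.

\begin{lem}
\label{loewy.lem}
If $|P|=p^r>1$ then $\lambda(P)\leq r^2\exp(P)$.
\end{lem}

\proof Let $D_i$ be the dimension subgroups of $P$ in characteristic
$p$ and write $|D_i:D_{i+1}|=p^{d_i}$. By Jennings \cite{J} we have
$\lambda(P)=1+(p-1)\sum_i id_i$. By Lazard's formula
$D_i=\prod_{jp^s\geq i}\gamma_j(P)^{p^s}$ (see
\cite[Chapters 11 and 12]{DDMS}), we have $D_i=1$ for
$i>r\exp(P)/p$. Since $\sum d_i=r$, the bound follows.\qed

Throughout this section $G$ is a finite solvable group, and
$$G=G_0\geq G_1\geq\dots\geq G_s=1$$
is a series of normal subgroups of $G$ whose factors have prime power
order. Put
$$L_j=\prod_{i=1}^{j}3\lambda(G_{i-1}/G_i),\qquad L=L_s.$$

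We will want to offer each of $L$ letters a new position in a word,
and to move a nonempty set of them without changing the degree. To
describe this, consider a word $\widehat w$ in which each of the
distinct letters $x_1,\dots,x_L$ occurs exactly twice. Assume that
deleting all other letters from $\widehat w$ leaves a word of the form
\begin{equation}
\label{pattern.eq}
v_1v_1\,v_2v_2\cdots v_mv_m,\qquad\hbox{where}\quad
v_1v_2\cdots v_m=x_1x_2\cdots x_L.
\end{equation}
One occurrence of each $x_i$ is declared {\it old} and the other
{\it new}. Let $S\subseteq\{1,\dots,L\}$, and let $\rho$ be a factor
of $\widehat w$, taken at a definite position. We write $\rho_S$ for
the word obtained from $\rho$ by deleting the old occurrences of the
$x_i$ with $i\in S$ and the new occurrences of the $x_i$ with
$i\notin S$.

The group algebra calculation in the next proof is the one Olson
\cite{O} used to find the Davenport constant of an abelian $p$-group.
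It was applied to nonabelian $p$-groups by Dimitrov \cite{D}. The
pattern (\ref{pattern.eq}) is what allows us to repeat it along a
normal series.

\begin{lem}
\label{cube.lem}
There is a nonempty set $S$ with
$\deg\widehat w_S=\deg\widehat w_\emptyset$.
\end{lem}

\proof Let $J\subseteq\{1,\dots,L\}$ be an interval. Consider the
factors of $\widehat w$ that begin and end with letters $x_i$,
$i\in J$, and contain no $x_i$ with $i\notin J$. We call the maximal
ones the {\it runs} of $J$. They contain all occurrences of the $x_i$
with $i\in J$. Runs of disjoint intervals are disjoint, and every run
of a subinterval of $J$ lies in a run of $J$.

An interval has at most three runs. Indeed, if its letters lie in a
single $v_a$, there are at most two. Otherwise its letters consist of
a final part of some $v_a$, all of $v_{a+1},\dots,v_{b-1}$, and an
initial part of $v_b$. In (\ref{pattern.eq}) they then occupy three
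segments: one in the first copy of $v_a$, one that goes from the
second copy of $v_a$ to the first copy of $v_b$, and one in the second
copy of $v_b$.

We claim that every interval $J$ with $L_j$ elements has a nonempty
subset $S$ such that
\begin{equation}
\label{runs.eq}
\deg\rho_S\equiv\deg\rho_\emptyset\pmod{G_j}
\qquad\hbox{for every run $\rho$ of $J$.}
\end{equation}
The case $j=s$ gives the lemma. For $j=0$ take $S=J$.

Let $j\geq1$, let $P=G_{j-1}/G_j$ be a $p$-group, and put
$t=3\lambda(P)$. Divide $J$ into intervals $J_1,\dots,J_t$ with
$L_{j-1}$ elements each, and choose nonempty sets $S_a\subseteq J_a$
by induction. For $\epsilon\in\{0,1\}^t$ let $S(\epsilon)$ be the
union of the $S_a$ with $\epsilon_a=1$.

Let $\rho$ be a run of $J$. It consists of runs $\tau$ of the various
$J_a$, separated by letters that are never deleted. Write $a(\tau)$
for the index $a$ to which $\tau$ belongs. By the choice of $S_a$
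there is $\nu_\tau\in G_{j-1}$ with
$$\deg\tau_{S(\epsilon)}
=\nu_\tau^{\,\epsilon_{a(\tau)}}\deg\tau_\emptyset.$$
Let $g_\tau$ be the degree of the part of $\rho_\emptyset$ that
precedes $\tau_\emptyset$. Multiplying out gives
$$(\deg\rho_{S(\epsilon)})(\deg\rho_\emptyset)^{-1}
=\prod_{\tau\subseteq\rho}
\bigl(g_\tau\nu_\tau g_\tau^{-1}\bigr)^{\epsilon_{a(\tau)}},$$
with the product taken from left to right. The elements
$g_\tau\nu_\tau g_\tau^{-1}$ lie in $G_{j-1}$ and do not depend on
$\epsilon$.

Reduce modulo $G_j$ and assign a separate coordinate of
$P^3=P\times P\times P$ to each run of $J$. We obtain an element
$$f(\epsilon)=\prod_\tau z_\tau^{\,\epsilon_{a(\tau)}}\in P^3,$$
with fixed $z_\tau\in P^3$, such that (\ref{runs.eq}) holds for
$S(\epsilon)$ if and only if $f(\epsilon)=1$. In the group algebra
$\ff_p[P^3]$ we have
$$f(\epsilon)=\prod_\tau\bigl(1+\epsilon_{a(\tau)}(z_\tau-1)\bigr).$$
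This algebra is the tensor cube of $\ff_pP$, so the $t$-th power of
its augmentation ideal is zero. Hence $f$ is a polynomial of degree
less than $t$ in $\epsilon_1,\dots,\epsilon_t$. Each of its monomials
omits a variable, and therefore
$$\sum_{\epsilon\in\{0,1\}^t}
(-1)^{\epsilon_1+\dots+\epsilon_t}f(\epsilon)=0.$$
The $f(\epsilon)$ are group elements and $f(0)=1$. Comparing
coefficients of the identity element, we find $\epsilon\neq0$ with
$f(\epsilon)=1$. This proves the claim.\qed

\begin{prop}
\label{adjacent.prop}
Let $w$ be an arrangement, and let
$y_1,x_1,\dots,y_{3L},x_{3L}$ be distinct letters of $w$. Then some
arrangement congruent to $w$ has a factor $y_ix_i$ for some $i$.
\end{prop}

\proof Let $z_1,\dots,z_m$ be the letters other than the $x_i$, in the
order in which they occur in $w$, and write $y_i=z_{b_i}$. Consider
the arrangements congruent to $w$ in which $z_1,\dots,z_m$ occur in
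this order. For such an arrangement let $a_i$ be the number of letters
$z_j$ to the left of $x_i$. Choose one, say $v$, for which
$\sum_i|a_i-b_i|$ is least.

One of the relations $a_i<b_i$, $a_i>b_i$, $a_i=b_i$ holds for at
least $L$ indices. Select $L$ letters $x_i$ satisfying that relation.
Regard their occurrences in $v$ as old, and insert new occurrences as
follows.

\smallskip
(i) Suppose the relation is $a_i<b_i$. For each $a$, take the selected
letters with $a_i=a$ and insert copies of them, in the same order,
immediately after $z_{a+1}$.

(ii) Suppose it is $a_i>b_i$. Do the same, but insert the copies
immediately before $z_a$.

(iii) Suppose it is $a_i=b_i$. Insert a copy of each selected $x_i$
immediately after $y_i$. Note that in this case the selected letters
have distinct values of $a_i$.
\smallskip

In each case, after renumbering the selected letters, the resulting
word has the pattern (\ref{pattern.eq}). By Lemma~\ref{cube.lem} we
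can move a nonempty set of selected letters to their new positions
and obtain an arrangement congruent to $v$. In cases (i) and (ii) this
decreases $\sum_i|a_i-b_i|$, which is impossible. So we are in case
(iii), and the new arrangement has a factor $y_ix_i$.\qed

\begin{thm}
\label{series.thm}
For every two-cocycle $c$ on $G$,
$$\beta(\cc^cG)\leq 3+6\prod_{i=1}^{s}3\lambda(G_{i-1}/G_i).$$
\end{thm}

\proof Let $w,w'$ be congruent arrangements of length $k\geq6L+4$. It
is enough to show that $B(w,w')\in T_{k-1}$. Let $x,x'$ be the first
two letters of $w$. The word $w'$ has $3L+2$ disjoint factors of
length two, and at least $3L$ of them involve neither $x$ nor $x'$.
Treat $xx'$ as a single letter of $w$ and apply
Proposition~\ref{adjacent.prop} to these $3L$ pairs. We get an
arrangement $w''$, congruent to $w$, that has the factor $xx'$ and
also shares a factor of length two with $w'$. Parts (a) and (b) of
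Lemma~\ref{binomial.lem} now give $B(w,w')\in T_{k-1}$.\qed

Suppose $c$ is nondegenerate and $H\leq G$ is cyclic. Then $\cc^cH$ is
commutative, and inducing one of its one-dimensional modules gives a
$\cc^cG$--module of dimension $|G:H|$. Hence $|H|\leq|G|^{1/2}$. In
particular
\begin{equation}
\label{exponent.eq}
\exp(P)\leq|P|^{1/2}\qquad\hbox{for every $p$-group $P$ of central type.}
\end{equation}
Together with Lemma~\ref{loewy.lem} and Theorem~\ref{series.thm}, this
treats matrices of prime power size.

\begin{cor}
\label{primepower.cor}
If $n=p^a>1$, then every fine grading on $M_n(\cc)$ has
$\beta\leq72a^2n+3$.
\end{cor}

Theorem~\ref{series.thm} also shows that for $n=3\cdot2^a$ the grading
of Theorem~\ref{lower.thm} has $\beta$ of order exactly $n$. For the
series $G>A>1$ we have $\lambda(K)=5$ and $\lambda(A)=2m-1$, so that
$n/2-1\leq\beta\leq180n$.

\bigskip

\section{Groups of Central Type.}

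When several primes divide $|G|$, a normal series may cut a Sylow
subgroup into several pieces. The product of their exponents can be
much larger than the exponent of the Sylow subgroup, so
(\ref{exponent.eq}) is no longer enough. We will show that for the
lower Fitting series this product still satisfies nearly the same
inequality.

Fix a prime $p$. Let $X$ be a finite solvable group equipped with a
cocycle $c$ whose values lie in a nontrivial finite $p$-subgroup $Z$
of $\cc^\times$. We call $X$ {\it $p$-nondegenerate} if the
restriction of $c$ to a Sylow $p$-subgroup is nondegenerate. Subgroups
carry the restricted cocycle. We write $\widetilde X$ for the central
extension of $X$ by $Z$ defined by $c$, and $\widetilde H$ for the
preimage in it of a subgroup $H$. If $O$ is a $p'$-subgroup of $X$
then $\widetilde O=Z\times O$. If $O$ is moreover normal, we equip
$X/O$ with the extension $\widetilde X/O$. Then $X/O$ is
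$p$-nondegenerate whenever $X$ is.

Let $\ell$ be a prime. An $\ell$-weight of a finite group $Y$ is a
pair $(U,\chi)$, where $U$ is an $\ell$-subgroup and $\chi$ is an
irreducible character of $N_Y(U)/U$ of $\ell$-defect zero. We will use
Alperin's weight conjecture for solvable groups, which is a theorem of
Okuyama (see Isaacs and Navarro \cite{IN} for a proof): {\it if $Y$ is
solvable, then the number of conjugacy classes of $\ell$-weights
equals the number of irreducible $\ell$-Brauer characters.}

\begin{lem}
\label{weights.lem}
Let $Y$ be a $p$-nondegenerate group of order $p^a\ell^b$, where
$\ell\neq p$, and let $Q$ be a Sylow $\ell$-subgroup. Then $N_Y(Q)$ is
$p$-nondegenerate.
\end{lem}

\proof Let $P$ and $S$ be Sylow $p$-subgroups of $Y$ and $N_Y(Q)$
respectively, and let $f$ be the number of faithful linear characters
$\xi$ of $Z$. These characters are Galois conjugate. So over each
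$\xi$ lies exactly one irreducible character of $\widetilde P$, and it
vanishes outside $Z$. Every $\ell$-regular element of $\widetilde Y$
is conjugate into $\widetilde P$. Thus the irreducible $\ell$-Brauer
characters of $\widetilde Y$ over $\xi$ are proportional, and by
linear independence there is just one. Hence exactly $f$ irreducible
Brauer characters of $\widetilde Y$ are faithful on $Z$.

Let $Z_0\leq Z$ have order $p$. As $Z_0$ is a central $\ell'$-group,
the weights of $\widetilde Y/Z_0$ correspond to those weights of
$\widetilde Y$ whose character is trivial on $Z_0$. Apply the weight
theorem to $\widetilde Y$ and to $\widetilde Y/Z_0$ and subtract.
Exactly $f$ classes of weights of $\widetilde Y$ are faithful on $Z$.

The group $N_{\widetilde Y}(Q)/Q\cong\widetilde S$ has order prime to
$\ell$, so its irreducible characters give pairwise nonconjugate
weights. At most $f$ of them are faithful on $Z$, and at least one
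lies over each $\xi$. So exactly one lies over each $\xi$, and
$\cc^cS$ is simple.\qed

The next lemma does not involve a cocycle. We will use the standard
facts about a $p'$-group $Q$ acting on a $p$-group $N$: fixed points
lift from invariant quotients, $[N,Q,Q]=[N,Q]$, and
$N=[N,Q]\times C_N(Q)$ if $N$ is abelian. For $r\geq1$ put
$$\kappa(p,r)=\left\{\begin{array}{ll}
1&\hbox{if } p>r,\\
p^{\,3\lceil\log_2r\rceil+3}&\hbox{if } p\leq r.
\end{array}\right.$$

\begin{lem}
\label{coprime.lem}
Let a $p'$-group $Q$ act on a $p$-group $N$ of order at most $p^r$,
and assume $N=[N,Q]$. There is a power $e$ of $p$ such that
$\exp(N)\leq\kappa(p,r)e$ and one of the following holds:

(i) $e^2\leq|N:C_N(Q)|$;

(ii) some $\sigma\in Q$ normalizes, but does not centralize, a cyclic
subgroup of $N$ of order $e$.
\end{lem}

\proof We first find a powerful $p$-group $E$ with an action of $Q$,
of exponent $e$ say, such that $\exp(N)\leq\kappa(p,r)e$ and $Q$ acts
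nontrivially on $E^{e/p}$ if $e>1$. Recall that for a powerful group
the subgroups $E_i=E^{p^i}$ form a central series with elementary
abelian factors, and that $x\mapsto x^p$ induces surjective
homomorphisms $E_i/E_{i+1}\rightarrow E_{i+1}/E_{i+2}$
\cite[Theorem 2.7]{DDMS}.

Suppose $p>r$. The Lazard correspondence \cite[Chapter 10]{Kh} makes
the set $N$ a Lie ring with the same automorphisms and the same cyclic
subgroups, whose ideals are the normal subgroups. Write its additive
group as $C_N(Q)\oplus E$ with $E$ invariant under $Q$. Then $E$ is
abelian, hence powerful, and $Q$ fixes no nonzero element of it. The
elements killed by $e=\exp(E)$ form an invariant ideal containing $E$,
so $Q$ acts trivially modulo this ideal. Since $N=[N,Q]$, we get
$\exp(N)=e$.

Now suppose $p\leq r$, and put $d=\lceil\log_2r\rceil+1$. By a theorem
of Lubotzky and Mann (see \cite[Lemma 2.11 and Proposition 2.12]{DDMS})
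$N$ has a characteristic subgroup $W$ with two properties. Every
normal subgroup of $N$ contained in $W$ is powerful, and there is a
series $W=W_0\leq\dots\leq W_d=N$ of normal subgroups with elementary
abelian factors. Let $E$ be the normal closure of $[W,Q]$ in $N$. It
is powerful and $Q$--invariant.

The centralizer of $W/E$ in $N\rtimes Q$ is normal and contains $Q$,
so it contains $[N,Q]=N$. Thus the subgroups $K_i=[W_i,N]E$ increase
from $K_0=E$ to $K_d=N'E$. Modulo $K_{i-1}$ the group $W_{i-1}$ is
central, and so $W_i'$ is central of exponent at most $p$. If we
factor out $W_i'$ as well, then $W_i$ becomes abelian, and
$[y,x]^p=[y^p,x]=1$ for $y\in W_i$ and $x\in N$. Hence $K_i/K_{i-1}$
has exponent at most $p^2$. Also, $Q$ has no nontrivial fixed point on
the abelian group $N/N'E$, so $W\leq N'E$. It follows that
$\exp(N/E)\leq p^{d}p^{2d}=\kappa(p,r)$.

If $e=\exp(E)>1$, the map $x\mapsto x^{e/p}$ is a nontrivial
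homomorphism from $E$ onto $E^{e/p}$ that commutes with $N\rtimes Q$.
If $Q$ acted trivially on the image, the kernel would contain
$[E,Q]\geq[W,Q,Q]=[W,Q]$, and therefore all of $E$. So $E$ has the
required properties in this case too.

In both cases $|E:C_E(Q)|\leq|N:C_N(Q)|$, and cyclic subgroups of $E$
are cyclic subgroups of $N$. If $e=1$ then (i) holds. Otherwise write
$e=p^b$ and choose a nontrivial irreducible $\ff_pQ$--submodule $U$ of
$E_{b-1}$. It occurs in each of the $b$ factors $E_i/E_{i+1}$. If
$\dim U\geq2$, then $|E:C_E(Q)|\geq p^{2b}$, which gives (i).

Suppose $\dim U=1$, and let $\sigma\in Q$ act on $U$ by a scalar
$\psi\neq1$. By complete reducibility there is a $\psi$-eigenvector
$\overline x\in E/E_1$ of $\sigma$ that maps to a generator of $U$.
Choose an integer $a$ with $a\equiv\psi^{-1}\pmod p$ and
$a^{p-1}\equiv1\pmod e$. Then $\theta(x)=\sigma(x)^a$ is a permutation
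of $E$ of order prime to $p$. It acts on every $E/E_i$ and fixes
$\overline x$. If $\theta$ fixes a coset $xE_i$, then it acts on
$xE_i/E_{i+1}$ as an affine transformation, because $E_i/E_{i+1}$ is
central. An affine transformation over $\ff_p$ of order prime to $p$
has a fixed point, namely the average of an orbit. By induction
$\overline x$ lifts to an element $x$ with $\theta(x)=x$. This element
has order $e$, and $\langle x\rangle$ satisfies (ii).\qed

Nondegeneracy will allow us to deduce the inequality in (i) from
alternative (ii) as well.

\begin{prop}
\label{step.prop}
Let $X$ be $p$-nondegenerate, with Sylow $p$-subgroups of order at
most $p^r$. Let $M$ be a normal $p$-subgroup, and let $Q$ be a
nilpotent $p'$-subgroup such that $MQ$ is normal in $X$.

(a) The subgroup $N_X(Q)$ is $p$-nondegenerate and has index
$|M:C_M(Q)|$.

(b) We have $\exp([M,Q])\leq\kappa(p,r)\,|M:C_M(Q)|^{1/2}$.
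\end{prop}

\proof (a) The Frattini argument gives $X=MN_X(Q)$, and
$M\cap N_X(Q)=C_M(Q)$. This determines the index.

Suppose first that $Q$ has prime power order, and let $S$ be a Sylow
$p$-subgroup of $N_X(Q)$. Then $MS$ is a Sylow $p$-subgroup of $X$.
The subgroup $Y=MQS$ is therefore $p$-nondegenerate, and
$N_Y(Q)=QS$. By Lemma~\ref{weights.lem}, $c$ is nondegenerate on $S$.

In general write $Q=Q_1\times Q_2$ with $Q_1$ a Sylow subgroup. Both
$MQ_1$ and $MQ_2$ are normal in $X$. By the case just treated
$N_X(Q_1)$ is $p$-nondegenerate, and it has the normal subgroups
$C_M(Q_1)$ and $C_M(Q_1)Q_2$. Induction on the number of prime
divisors of $|Q|$ finishes the proof of (a).

(b) Apply Lemma~\ref{coprime.lem} to $N=[M,Q]$. We must show that
$e^2\leq|M:C_M(Q)|$. This is clear in case (i). So let $\sigma\in Q$
act nontrivially on a cyclic subgroup $H\leq M$ of order $e$. Being of
order prime to $p$, it fixes no nontrivial element of $H$.

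Write $\cc^cM=\prod_j\End(V_j)$, and let $X$ act on this algebra by
conjugation. A Sylow $p$-subgroup $P$ contains $M$ and $\cc^cP$ is
simple, so $P$ permutes the factors $\End(V_j)$ transitively. Their
number is thus a power of $p$. The orbits of the normal $p'$-subgroup
$MQ/M$ of $X/M$ on this set all have the same size, so they are
trivial. Hence $\sigma$ fixes the center of $\cc^cM$ pointwise, and
acts on $\End(V_j)$ as conjugation by an operator $t_j$, which we may
take to be of finite order.

The element $\sigma$ permutes the lines $\cc u_y$, $y\in M$. On a line
that it fixes, it acts by an element of $Z$ of order prime to $p$,
that is, trivially. Its trace on $\cc^cH$ is therefore $1$. Computing
its trace on $\cc^cM$ in two ways gives
\begin{equation}
\label{trace.eq}
|C_M(\sigma)|=\sum_j|\tr t_j|^2.
\end{equation}

We claim that $u_y$ has trace zero on every $V_j$ when $1\neq y\in H$.
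Otherwise $\sum_{x\in M}u_xu_yu_x^{-1}$ is a nonzero central element
supported on the conjugacy class of $y$. It is fixed by $\sigma$, so
$\sigma(y)$ is conjugate to $y$ in $M$. Then an element of the
$p$-group $M$ induces a nontrivial $p'$-automorphism of
$\langle y\rangle$, which is impossible.

The commutative algebra $\cc^cH$ has $e$ primitive idempotents, and in
each of them the coefficient of $u_1$ is $1/e$. By the claim they
decompose $V_j$ into $e$ subspaces of dimension $(\dim V_j)/e$. Since
$\sigma$ has trace $1$ on $\cc^cH$, it fixes exactly one of the
idempotents. So $t_j$ permutes the $e$ subspaces and preserves only
one, whence $|\tr t_j|\leq(\dim V_j)/e$. By (\ref{trace.eq}),
$$|C_M(Q)|\leq|C_M(\sigma)|\leq\sum_j(\dim V_j)^2/e^2=|M|/e^2,$$
as required.\qed

Now let $G$ be of central type. It is solvable by \cite{HI}. Let
$$G=N_0>N_1>\dots>N_h=1$$
be its lower Fitting series, so that $N_{i+1}$ is the smallest normal
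subgroup of $N_i$ with nilpotent quotient. Let $P_{p,i}$ be the Sylow
$p$-subgroup of $N_i/N_{i+1}$, and let $p^{r_p}$ be the order of a
Sylow $p$-subgroup of $G$.

\begin{prop}
\label{fitting.prop}
For every prime $p$ dividing $|G|$,
$$\prod_{i=0}^{h-1}\exp(P_{p,i})\leq\kappa(p,r_p)^{h}\,p^{r_p/2}.$$
\end{prop}

\proof By DeMeyer and Janusz \cite[Corollary 4]{DJ}, a nondegenerate
cocycle on $G$ remains nondegenerate on a Sylow $p$-subgroup. The
$p$-primary part of its class can be represented by a cocycle whose
values are roots of unity of $p$-power order. With this cocycle $G$ is
$p$-nondegenerate.

Choose a Hall $p'$-subgroup $R$ of $G$. Put $R_i=R\cap N_i$, a Hall
$p'$-subgroup of $N_i$, and $X_i=N_G(R_i)/R_i$. Then $X_h=G$, and
$X_0$ is a $p$-group. Each $R_iN_{i+1}$ is normal in $G$, and we
identify $P_{p,i}$ with $N_i/R_iN_{i+1}$. The group
$$M_i=(N_G(R_i)\cap N_i)/R_i$$
is a normal $p$-subgroup of $X_i$. For $i<h$ it maps onto $P_{p,i}$,
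by the Frattini argument applied to $R_i\leq R_iN_{i+1}$.

Let $1\leq i\leq h$. We have $N_G(R_{i-1})\leq N_G(R_i)$, and
$Q_i=R_{i-1}/R_i$ is a nilpotent $p'$-subgroup of $X_i$. Since
$R_{i-1}N_i$ is normal in $G$, the subgroup $M_iQ_i$ is normal in
$X_i$. Moreover $N_{X_i}(Q_i)/Q_i=X_{i-1}$. By
Proposition~\ref{step.prop}(a) and descending induction, every $X_i$
is $p$-nondegenerate and
\begin{equation}
\label{order.eq}
p^{r_p}=|X_0|\prod_{i=1}^{h}|M_i:C_{M_i}(Q_i)|.
\end{equation}

We next check that $P_{p,i}=[P_{p,i},Q_i]$ for $1\leq i<h$. The group
$N_{i-1}/R_iN_{i+1}$ has a normal Sylow $p$-subgroup $P$, with
complement $Q_i$. Its smallest normal subgroup with nilpotent quotient
is $[P,Q_i]$. By the definition of $N_i$, that subgroup is also
$P_{p,i}$. Hence $P_{p,i}=[P,Q_i]=[P,Q_i,Q_i]=[P_{p,i},Q_i]$.

It follows that $[M_i,Q_i]$ maps onto $P_{p,i}$. By
Proposition~\ref{step.prop}(b),
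$$\exp(P_{p,i})\leq\kappa(p,r_p)\,|M_i:C_{M_i}(Q_i)|^{1/2}
\qquad(1\leq i<h).$$
Finally $X_0=M_0$ is a $p$-group of central type that maps onto
$P_{p,0}$, so $\exp(P_{p,0})\leq|X_0|^{1/2}$ by (\ref{exponent.eq}).
Multiply these inequalities and use (\ref{order.eq}).\qed

We can now prove the main result.

\begin{thm}
\label{main.thm}
There is an absolute constant $C$ with the following property. For
every $n\geq3$ and every fine grading on $M_n(\cc)$, the multilinear
elementary identities of length at most $n^{1+C/\log\log n}$ form a
basis of the graded identities.
\end{thm}

\proof Let $G$ be the support of the grading, so that $|G|=n^2$, and
put $\nu=\log|G|$. Refine the lower Fitting series to a series of
normal subgroups of $G$ whose factors are the nontrivial groups
$P_{p,i}$, and write $|P_{p,i}|=p^{r_{p,i}}$. By
Theorem~\ref{series.thm}, Lemma~\ref{loewy.lem} and
Proposition~\ref{fitting.prop},
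$$\beta\leq3+6n\,\prod_{p}\kappa(p,r_p)^h
\prod_{P_{p,i}\neq1}3r_{p,i}^2.$$
It remains to show that the logarithm of each of the two products is
$O(\nu/\log\nu)$.

By Glasby \cite{G}, the derived length of a solvable group of
composition length $l$ is $O(1+\log l)$. Since $h$ is at most the
derived length and $\sum_pr_p\leq\log_2|G|$, we have $h=O(\log\nu)$.

Only primes with $p\leq r_p$ contribute to the first product. Their
sum is $O(\nu)$, so there are $O(\sqrt\nu)$ of them. Each has
$\log\kappa(p,r_p)=O(\log^2\nu)$. The logarithm of the first product
is therefore $O(\sqrt\nu\log^3\nu)$.

In the second product the primes $p\leq\sqrt\nu$ account for at most
$h\sqrt\nu$ factors, each of which is $O(\nu^2)$. They contribute
$O(\sqrt\nu\log^2\nu)$ to the logarithm. For the remaining primes
$\sum_{p,i}r_{p,i}\leq2\nu/\log\nu$. As $3r^2\leq4^r$ for every
positive integer $r$, they contribute $O(\nu/\log\nu)$.\qed

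The reductions in Lemma~\ref{binomial.lem} use only the coefficients
of elementary identities. So the same set is also a basis over the
cyclotomic field of definition introduced in \cite{AHN}. Combining
Theorems~\ref{lower.thm} and~\ref{main.thm} we obtain:

\begin{cor}
The largest value of $\beta$ among all fine gradings on the algebras
$M_n(\cc)$ with $n\leq x$ is $x^{1+o(1)}$ as $x\rightarrow\infty$.
\end{cor}

\end{document}
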